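\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\FM{{\mathbb F}}
\def\PM{{\mathbb P}}
\def\ZM{{\mathbb Z}}
\def\SG{{\mathfrak S}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\Orm{\mathrm{O}}
\def\Hrm{\mathrm{H}}
\def\Wrm{\mathrm{W}}
\def\s{\sigma}
\def\e{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\def\boite#1{\medskip\begin{center}\fbox{\parbox{0.8\textwidth}{#1}}\end{center}\medskip}

\title{Modular reflection groups and Noether's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
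We prove that the field of invariants of a finite linear group generated by
pseudo-reflections is purely transcendental, over any ground field. Kemper and
Malle proved this in 1999 for irreducible groups. We reduce the general case to
groups generated by affine reflections. Those without a fixed point fall into two
infinite families and two exceptional cases, which we treat using quadratic
forms, cubic surfaces and the Riemann--Hurwitz formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the part of the theorem of Shephard--Todd and Chevalley which
survives in positive characteristic. Let $V$ be a finite dimensional vector space
over a field $k$, and let $G\subset\GL(V)$ be a finite group generated by
reflections. By a \emph{reflection} we mean any $s\in\GL(V)$ such that $s-1$ has
rank one, so transvections are allowed. If $|G|$ is invertible in $k$, then
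$k[V]^G$ is a polynomial ring \cite{ST,Ch,Be}. This fails for many modular
reflection groups \cite{Na,KM1}. One may still ask whether the field $k(V)^G$ is
\emph{rational}, that is, purely transcendental over $k$. This is Noether's
problem for reflection groups.

Kemper and Malle \cite{KM2} gave a positive answer when $V$ is irreducible. At
the other extreme, the answer is positive when all composition factors of $V$ have
dimension one, by the work of Kuniyoshi and Miyata on triangular groups
\cite{Ku,Mi}. A modular reflection representation need not be semisimple, and to
our knowledge the general case has remained open. We settle it here.

\begin{theorem}\label{theo:main}
Let $k$ be any field and let $G\subset\GL(V)$ be a finite group generated by
reflections. Then $k(V)^G$ is rational over $k$.
\end{theorem}

The theorem applies for instance to the reduction, modulo any prime, of any stable
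lattice of a Weyl group or of a complex reflection group. It also shows that every
finite reflection group over an infinite field has a generic polynomial
(Corollary~\ref{coro:generic}).

We do not reprove the theorem of Kemper and Malle. We use it, together with the
classification of irreducible reflection groups and the known first cohomology of
the classical groups. Two further steps are needed:
\begin{itemize}
\item[-] We fibre $V$ over its quotient by a simple submodule, as Miyata does for
triangular groups, and we remove the translations of the fibre with an additive
polynomial. What is left is an irreducible reflection group acting on an
\emph{affine} space over a function field.
\item[-] This action may have no fixed point, and then \cite{KM2} does not apply.
This happens only for symmetric groups, symplectic groups in characteristic $2$,
the Weyl group $\Wrm(E_6)$ in characteristic $3$ and $\SU_4(2)$ in characteristic
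$2$. We prove rationality in each of these cases.
\end{itemize}

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:reflection}
states the results that we quote and carries out the reduction to affine actions.
In Section~\ref{sec:affine} we list the actions without a fixed point
(Table~\ref{table:affine}) and we prove Theorem~\ref{theo:main}, assuming that
their fields of invariants are rational. That is proved in
Section~\ref{sec:cases}. Some polynomial identities are checked in
Appendix~\ref{app:identities}.

\section{Notation, preliminaries}\label{sec:notation}

Theorem~\ref{theo:main} is classical in characteristic zero, so all fields in this
paper have characteristic $p>0$. If $W$ is a finite group, $O_{p'}(W)$ is its
largest normal subgroup of order prime to $p$. We write $g^*f=f\circ g$, and
$\s_i$ denotes the $i$-th elementary symmetric polynomial.

Let $A$ be an affine space over a field $K$, with vector space of translations
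$U$. An \emph{affine reflection} is an affine automorphism of $A$ which has a
fixed point and whose linear part is a reflection. Its fixed points form a
hyperplane, called its \emph{mirror}.

Suppose that a finite group $W$ acts affinely on $A$. After choosing an origin,
the translation parts form a cocycle $W\to U$. Its class in $\Hrm^1(W,U)$ is zero
if and only if $W$ has a fixed point. Two proportional non-zero classes define
isomorphic affine actions.

\begin{lemma}\label{lem:fixed}
If $W$ has a normal subgroup $P$ of order prime to $p$ with $U^P=0$, then $W$ has
a fixed point in $A$.
\end{lemma}

\begin{proof}
The barycentre of a $P$-orbit is the only fixed point of $P$, so $W$ fixes it.
\end{proof}

\begin{lemma}\label{lem:field}
Let $W\subset\GL(U)$ be a finite irreducible group generated by reflections, and
let $n=\dim U$. Then $W$ is absolutely irreducible. In a suitable basis of $U$,
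the $\FM_p$-span of $W$ is $\mathrm{M}_n(\FM)$ for a finite subfield $\FM$ of $K$.
\end{lemma}

\begin{proof}
This is clear if $W=1$. Otherwise let $s\in W$ be a reflection. The division
algebra $\End_W(U)$ preserves the line $(s-1)U$, so it is equal to $K$. Hence $W$
spans $\End(U)$ over $K$.

Let $R$ be the $\FM_p$-span of $W$. The radical of this finite ring spans a
nilpotent ideal of $\End(U)$, so it is zero. The centre of $R$ consists of
scalars, so it is a finite field $\FM\subset K$. By Wedderburn's theorems, $R$ is
a matrix algebra over $\FM$. The surjection $R\otimes_\FM K\to\End(U)$ is
therefore an isomorphism, and the matrix units of $R$ give the required basis.
\end{proof}

\section{Reflection groups}\label{sec:reflection}

\subsection{Irreducible groups}
We quote three results. The first one is the main theorem of \cite{KM2}.

\begin{theorem}[Kemper--Malle]\label{theo:km}
If $W\subset\GL(U)$ is a finite irreducible group generated by reflections, over
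any field $K$, then $K(U)^W$ is rational over $K$.
\end{theorem}

Irreducible reflection groups were classified by Kantor, Wagner and
Zalesskii--Serezhkin \cite{Ka,Wa,ZS}; the lists are collected in \cite[\S1]{KM1}.
Imprimitive groups have a non-trivial normal subgroup of diagonal matrices, and
most exceptional groups contain non-trivial scalars. Discarding the groups with
$O_{p'}(W)\ne1$ leaves the following statement. The \emph{heart} of $\SG_m$ is the
hyperplane $\sum x_i=0$ of $K^m$, divided by the line of constant vectors when $p$
divides $m$.

\begin{theorem}\label{theo:classification}
Let $K$ be algebraically closed, let $n\ge2$, and let $W\subset\GL_n(K)$ be a
finite irreducible group generated by reflections with $O_{p'}(W)=1$. Up to
conjugacy, one of the following holds:
\begin{itemize}
\item[(a)] $W$ is a symmetric group acting on its heart.
\item[(b)] $p\ge5$, $n=6$ and $W=\Wrm(E_6)$.
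\item[(c)] $W$ has a normal subgroup $\Omega$ which is one of $\SL_n(q)$,
$\SU_n(q)$, $\Sp_n(q)$ or $\Omega_n^\epsilon(q)$ in its natural representation,
where $q$ is a power of $p$. In the orthogonal case, $n\ge3$,
$W\subset\Orm_n^\epsilon(q)$, and $n$ is even if $p=2$.
\end{itemize}
\end{theorem}

For the third result, see Jones and Parshall \cite{JP} and the table in
\cite[\S6]{MS}. We identify $\SL_2(q)$ and $\SU_2(q)$ with $\Sp_2(q)$.

\begin{theorem}\label{theo:cohomology}
Let $\Omega$ be a non-solvable group as in Theorem~\ref{theo:classification}(c),
with natural module $U$. Then $\Hrm^1(\Omega,U)=0$ unless $\Omega$ is one of
$$\Sp_n(q)\ (q\text{ even}),\quad \SL_3(2),\quad \SU_4(2),\quad
\Omega_3(5),\quad \Omega_4^-(3),\quad \Omega_5(3),\quad \Omega_6^+(2).$$
For these groups $\Hrm^1(\Omega,U)$ has dimension $1$, except for
$\Omega_4^-(3)$, where it has dimension $2$.
\end{theorem}

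\subsection{Reduction to affine actions}

\begin{pro}\label{prop:reduction}
Let $G\subset\GL(V)$ be a finite group generated by reflections and let $U$ be a
simple submodule of $V$. Let $W$ be the image of $G$ in $\GL(U)$ and let
$K=k(V/U)^G$. Then there is an affine space $A$ over $K$ with an action of $W$
such that:
\begin{itemize}
\item[(a)] The linear part of the action is $U\otimes_kK$.
\item[(b)] $W$ is generated by affine reflections of $A$.
\item[(c)] $k(V)^G=K(A)^W$.
\end{itemize}
\end{pro}

\begin{proof}
Set $L=k(V/U)$. Let $N$ and $C$ be the kernels of the actions of $G$ on $V/U$ and
on $U$ respectively, and let $\Lambda=N\cap C$. If a reflection $s$ does not
belong to $C$, then $(s-1)V=(s-1)U\subset U$, so $s\in N$. Hence $G=NC$. It
follows that $N$ maps onto $W$ and that $C/\Lambda=\Gal(L/K)$.

Choose a basis of $U$ and a field $\FM\subset k$ as in Lemma~\ref{lem:field}.
Extend the coordinates of $U$ to linear forms $x_1,\dots,x_n$ on $V$, viewed as a
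column $x$. Then $k(V)=L(x)$ and, for $g\in G$,
$$g^*x=\rho(g)x+b_g,\qquad \rho(g)\in\GL_n(\FM),\quad
b_g\in\Hom(V/U,U)\subset L^n.$$

\smallskip\noindent\emph{First step: invariants of $\Lambda$.}
The map $\lambda\mapsto b_\lambda$ embeds $\Lambda$ in the additive group $L^n$.
Conjugation by $g\in N$ acts on the image through $\rho(g)$. So the image is
stable under $\mathrm{M}_n(\FM)$, and it is therefore equal to $\Lambda_0^n$ for a
finite $\FM$-subspace $\Lambda_0$ of $L$. Conjugation by $C$ shows that
$\Lambda_0$ is stable under $\Gal(L/K)$. Thus
$$\Phi(X)=\prod_{\lambda\in\Lambda_0}(X-\lambda)$$
is an $\FM$-linear polynomial with coefficients in $K$. Put $z_i=\Phi(x_i)$.
Comparing degrees gives $L(x)^\Lambda=L(z)$. Moreover
\begin{equation}\label{eq:z}
g^*z=\rho(g)z+\Phi(b_g),
\end{equation}
where $\Phi$ is applied to each coordinate.

\smallskip\noindent\emph{Second step: invariants of $C$.}
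By \eqref{eq:z}, the group $C/\Lambda=\Gal(L/K)$ translates $z$ by a cocycle with
values in $L^n$. By the additive form of Hilbert's Theorem 90, there is
$z^0\in L^n$ such that $y=z+z^0$ is fixed by $C$. Then $k(V)^C=K(y)$. For
$g\in G$, the vector $g^*y-\rho(g)y$ lies in $L^n$ and is fixed by $C$, so it lies
in $K^n$. Hence $W=G/C$ acts affinely on $A=\operatorname{Spec}K[y]$, and (a) and
(c) hold.

\smallskip\noindent\emph{Third step: fixed points.}
Let $s\in G$ be a reflection with $\rho(s)\ne1$. Since $(s-1)V=(s-1)U$, we have
$b_s=(1-\rho(s))x^0$ for some $x^0\in L^n$. As $s$ acts trivially on $L$,
$$s^*y-\rho(s)y=(1-\rho(s))\bigl(\Phi(x^0)+z^0\bigr).$$
So the linear system defining the fixed points of $s$ in $A$ has a solution over
$L$, hence over $K$. These elements $s$ generate $W$, which proves (b).
\end{proof}

\section{Affine reflection groups}\label{sec:affine}

\boite{\textbf{Hypothesis.} \emph{In this section and the next one, $A$ is an
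affine space of dimension $n$ over a field $K$, and $W$ is a finite group
generated by affine reflections of $A$. We assume that $W$ acts faithfully and
irreducibly on the space of translations $U$.}}

\subsection{Classification}

\begin{pro}\label{prop:list}
If $W$ has no fixed point in $A$, then $(W,U)$ appears in
Table~\ref{table:affine}. In the second and third rows, $A$ is unique up to
isomorphism. In the first row,
\begin{equation}\label{eq:sym}
A\simeq\{x\in K^m\mid x_1+\dots+x_m=1\}/K(1,\dots,1).
\end{equation}
\end{pro}

\begin{table}[ht]
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
W & \text{Conditions} & n & U\\
\hline\hline
\SG_m & p\mid m,\ m\ge5 & m-2 & \text{heart}\\
\hline
\Sp_{2m}(q) & q\text{ even},\ \FM_q\subset K,\ (m,q)\ne(1,2) & 2m & \text{natural}\\
\hline
\Wrm(E_6) & p=3 & 5 & \text{orthogonal}\\
\hline
\SU_4(2) & \FM_4\subset K & 4 & \text{natural}\\
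\hline
\end{array}$$
\caption{Irreducible affine reflection groups without a fixed point}
\label{table:affine}
\end{table}

\begin{proof}
By Lemma~\ref{lem:fixed}, $O_{p'}(W)=1$. In particular $n\ge2$ and $W$ contains no
scalar other than $1$. We apply Theorem~\ref{theo:classification} over an
algebraic closure of $K$. This is enough to identify $U$ over $K$, because each
module in the table is defined over the field generated by its traces, which lies
in $K$.

\smallskip
(a) Let $W=\SG_m$, with $m\ge3$. By Shapiro's lemma,
$\Hrm^1(\SG_m,K^m)=\Hom(\SG_{m-1},K)$ has the same dimension as $\Hrm^1(\SG_m,K)$.
If $p\nmid m$, then $K^m=K\oplus U$ and so $\Hrm^1(W,U)=0$. Hence $p\mid m$, and
$m\ge5$ because $W$ is faithful on $U$.

The restriction of $U$ to $\SG_{m-1}$ is the heart of that group. By the above,
$\SG_{m-1}$ fixes a point of $A$. The orbit of this point defines a non-constant
equivariant affine map from $\{\sum x_i=1\}$ to $A$. Its linear part maps onto
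$U$, and the kernel is a stable line, namely the line of constant vectors. This
gives \eqref{eq:sym}.

\smallskip
(b) Let $W=\Wrm(E_6)$ and $p\ge5$. The subgroup $\SG_6$ has index $72$ and acts on
$U$ as on $K^6$. So $\Hrm^1(W,U)$ embeds in $\Hom(\SG_5,K)=0$, and this case does
not occur.

\smallskip
(c) Let $\Omega$ be the classical normal subgroup of $W$. An irreducible group has
no non-trivial normal $p$-subgroup. Since also $O_{p'}(W)=1$, the group $\Omega$
is not solvable. As $U^\Omega=0$, restriction embeds $\Hrm^1(W,U)$ in
$\Hrm^1(\Omega,U)$. So $\Omega$ is one of the groups listed in
Theorem~\ref{theo:cohomology}.
\begin{itemize}
\item[$\bullet$] Suppose that $\Omega$ is $\Sp_n(q)$ with $q$ even, $\SU_4(2)$ or
$\SL_3(2)$. Its normalizer is generated by $\Omega$ and the scalars, so
$W=\Omega$. The group $\SL_3(2)$ does not occur. Indeed, its reflections are all
conjugate, so they all act as affine reflections. It is generated by $1+E_{12}$,
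$1+E_{23}$ and $1+E_{31}$, whose mirrors have independent directions and therefore
meet.

\item[$\bullet$] If $\Omega=\Omega_6^+(2)$, then $W=\Orm_6^+(2)$, which is $\SG_8$
acting on its heart.

\item[$\bullet$] Suppose that $\Omega$ is $\Omega_3(5)$, $\Omega_4^-(3)$ or
$\Omega_5(3)$. The quotient of the orthogonal group by $\Omega$ is $(\ZM/2)^2$,
and the reflections lie in the two cosets of determinant $-1$. Since $-1\notin W$,
the group $W$ is the union of $\Omega$ and one of these cosets. If $n$ is odd, one
of them contains $-1$. If $n=4$, they are exchanged by a similitude. So $W$ is
unique up to conjugacy: it is $\SG_5$ or $\SG_6$ acting on its heart, or
$\Wrm(E_6)$, respectively.
\end{itemize}
In the second and third rows of the table, $\Hrm^1(W,U)$ has dimension $1$, which
gives the uniqueness of $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
The next result is proved in Section~\ref{sec:cases}.

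\begin{theorem}\label{theo:affine}
If $W$ has no fixed point in $A$, then $K(A)^W$ is rational over $K$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We use induction on $\dim V$, starting from $V=0$. Let $U$ be a simple submodule
of $V$. The image of $G$ in $\GL(V/U)$ is generated by reflections, so
$K=k(V/U)^G$ is rational over $k$. By Proposition~\ref{prop:reduction} and
Lemma~\ref{lem:field}, we have $k(V)^G=K(A)^W$ with $(W,A)$ as in the hypothesis
of this section. This field is rational over $K$, by Theorem~\ref{theo:km} if $W$
has a fixed point and by Theorem~\ref{theo:affine} if it has none.
\end{proof}

Over an infinite field, a faithful representation of dimension $d$ with a rational
field of invariants yields a generic polynomial in $d$ parameters \cite{KMa}.
Hence:

\begin{cor}\label{coro:generic}
If $k$ is infinite, every finite subgroup of $\GL_d(k)$ generated by reflections
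has a generic polynomial over $k$ with $d$ parameters.
\end{cor}

\section{Rationality of $K(A)^W$}\label{sec:cases}

We prove Theorem~\ref{theo:affine} by going through the rows of
Table~\ref{table:affine}.

\subsection{The case where $W=\SG_m$}
We use \eqref{eq:sym}. If $\s_1(x)=1$, then
$$\s_2(x_1+t,\dots,x_m+t)=\s_2(x)-t+\binom m2t^2.$$
Let $Y$ be the scheme defined by $\s_1=1$ and $\s_2=0$. The open subset of $Y$
where the coordinates are distinct is an $\SG_m$-torsor over an open subset of
$\operatorname{Spec}K[\s_3,\dots,\s_m]$.

If $\binom m2=0$ in $K$, then $Y\to A$ is an isomorphism, and so
$K(A)^W=K(\s_3,\dots,\s_m)$.

Otherwise $p=2$ and $Y\to A$ is an \'etale double cover. Its involution $\tau$
adds $1$ to each coordinate and commutes with $\SG_m$. Hence
$K(A)^W=K(\s_3,\dots,\s_m)^\tau$. For $j\ge3$, we have $\tau^*\s_j=\s_j+b_j$ with
$b_j$ in the field $L_j=K(\s_3,\dots,\s_{j-1})$. If $\tau$ acts non-trivially on
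$L_j$, then $\s_j+c$ is invariant for some $c\in L_j$, by Hilbert's Theorem 90. If
$\tau$ acts trivially on $L_j$, then $\s_j$ (when $b_j=0$) or $\s_j(\s_j+b_j)$
generates $L_j(\s_j)^\tau$ over $L_j$. In all cases $L_j(\s_j)^\tau$ is rational
over $L_j^\tau$, and we conclude by induction on $j$.

\subsection{The case where $W=\Sp_{2m}(q)$}
Write $q=2^f$. Let $Q=\sum_{i=1}^mx_ix_{m+i}$ and let $B$ be its polar form. Let
$\overline K$ denote here an algebraically closed field containing
$K(x_1,\dots,x_{2m})$, and let $F$ be the $q$-th power map on coordinates. The map
$$v\longmapsto Q_v=Q+B(v,\cdot)^2$$
is a bijection from $\overline K^{2m}$ to the set of quadratic forms with polar
form $B$. The rule $Q_{g*v}=Q_v\circ g^{-1}$ defines an affine action of
$\Sp_{2m}(\overline K)$ with natural linear part, and $F(g*v)=F(g)*F(v)$. Its
restriction to $W$ is defined over $\FM_q$. This is the classical non-trivial
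cocycle of the symplectic group \cite{Po}.

For $a\ne0$, the map $x\mapsto x+\lambda B(x,a)a$ fixes $v$ if and only if
\begin{equation}\label{eq:transvection}
\lambda=\lambda^2Q_v(a).
\end{equation}
So each transvection has a fixed point. A point fixed by $W$ would satisfy
$\lambda Q_v(a)=1$ for all $\lambda\in\FM_q^\times$ and all non-zero
$a\in\FM_q^{2m}$, which forces $(m,q)=(1,2)$. By Proposition~\ref{prop:list}, we
may take $A$ to be this affine space.

Let $v$ be the generic point of $A$. Put $v_i=F^i(v)$, $e_i=v_i+v$ and
$$\xi_i=B(v,v_i)+\sum_{j=0}^{fi-1}Q(v)^{2^j}\qquad(1\le i\le2m).$$
The terms $B(v,v_i)$ are the invariants used by Carlisle and Kropholler for the
linear action (see \cite[\S8.3]{Be}).

\begin{lemma}
We have $K(A)^W=K(\xi_1,\dots,\xi_{2m})$.
\end{lemma}

\begin{proof}
Expanding the definitions gives
\begin{equation}\label{eq:gram}
Q_v(e_i)=\xi_i^2+\xi_i,\qquad B(e_i,e_j)=\xi_i+\xi_j+\xi_{j-i}^{q^i}\quad(i<j).
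\end{equation}
Since $Q_v(e_i)$ is $W$-invariant, an element of $W$ changes $\xi_i$ by a constant
in $\FM_2$. This constant is zero for a transvection, because it has a fixed
point. So $\xi_i$ is invariant.

The vectors $e_1,\dots,e_{2m}$ form a basis, since the top degree part of their
determinant is the $q$-th power of the Moore determinant. As $d\xi_i=B(e_i,dv)$,
the $\xi_i$ are algebraically independent and $K(A)$ is finite and separable over
$E=K(\xi_1,\dots,\xi_{2m})$. Let $E_0$ be the subfield of index $2$ of $E$ fixed
by $\xi_i\mapsto\xi_i+i$. It contains the elements \eqref{eq:gram}. It is enough
to show that $v$ has at most $2|W|$ conjugates over $E_0$.

Let $v'$ be such a conjugate, and define $v_i'$ and $e_i'$ accordingly. By
\eqref{eq:gram}, the linear map $g:e_i\mapsto e_i'$ is symplectic and carries
$Q_v$ to $Q_{v'}$. Hence $g*v_i=v_i'$ for $0\le i\le2m$. Applying $F$, we see that
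$h=g^{-1}F(g)$ fixes $v_1,\dots,v_{2m}$. So $h$ fixes $v_1$, and it acts trivially
on the hyperplane spanned by the vectors $e_i+e_1$. By \eqref{eq:transvection},
there are at most two such elements $h$. Each of them comes from at most $|W|$
elements $g$, and $v'=g*v$. The lemma follows.
\end{proof}

\subsection{The case where $W=\Wrm(E_6)$}
Here $p=3$. We view $A$ as a space of periods of cubic surfaces along a cuspidal
curve. In characteristic zero this construction is classical (see \cite{Pi}).

Let $I=\ZM h\oplus\ZM e_1\oplus\dots\oplus\ZM e_6$ be the Picard lattice of a
cubic surface, with anticanonical class $\eta=3h-\sum e_i$. Let $R=\eta^\perp$ be
the root lattice and put $\delta=3e_1-\eta\in R$. For $w\in W$ we have
$w\delta-\delta\in3R$, and $\delta$ spans the radical of $R/3R$. So $W$ acts on
$$\{\chi\in\Hom(R,K)\mid\chi(\delta)=1\},$$
with the orthogonal module of dimension $5$ as linear part. There is no fixed
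point, since a fixed $\chi$ would vanish on all roots. By
Proposition~\ref{prop:list}, we may take $A$ to be this affine space.

Let $C\subset\PM^2$ be the cuspidal cubic defined by
$$f=x_1^3+x_0x_1^2-x_0^2x_2.$$
Its smooth points are the $P(u)=[1:u:u^3+u^2]$. A line bundle on $C$ is determined
by its degree and its \emph{sum}, where the sum of $\sum n_iP(u_i)$ is
$\sum n_iu_i$. The sum of $\mathcal O(1)$ is $-1$. The translation
$u\mapsto u+t$ of $C$ is induced by the substitution
\begin{equation}\label{eq:translation}
(x_0,x_1,x_2)\longmapsto(x_0,\ x_1+tx_0,\ x_2+2tx_1+(t^3+t^2)x_0),
\end{equation}
which preserves $f$.

A \emph{pair} is a smooth cubic surface $X$ together with an embedding of $C$ as
an anticanonical divisor, such that $\omega_X^{-1}|_C\simeq\mathcal O(1)$. Two
pairs are \emph{equivalent} if there is an isomorphism between the surfaces which
induces a translation on $C$.

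\begin{lemma}\label{lem:normal}
Over any field of characteristic $3$, a pair is equivalent to a unique pair of the
form
$$f+x_3(x_2^2+a_1x_0x_2)+x_3^2(a_2x_0+a_3x_1+a_4x_2)+a_5x_3^3=0,$$
where $C$ lies in the plane $x_3=0$.
\end{lemma}

\begin{proof}
A pair has an equation $f+x_3Q(x_0,x_1,x_2)+x_3^2(\cdots)=0$. Equivalences are
obtained by composing \eqref{eq:translation}, $x_3\mapsto\mu x_3$ and
$x_i\mapsto x_i+b_ix_3$ for $i=0,1,2$. The last substitution adds to $Q$ the form
$$b_0(x_1^2+x_0x_2)+2b_1x_0x_1-b_2x_0^2.$$
The coefficient of $x_2^2$ in $Q$ is non-zero, because $X$ is smooth at the cusp
of $C$. A unique $\mu$ makes it equal to $1$. Then \eqref{eq:translation} adds
$4t=t$ to the coefficient of $x_1x_2$, so a unique $t$ makes this coefficient
zero. Finally, unique $b_0,b_1,b_2$ remove the monomials $x_1^2$, $x_0x_1$ and
$x_0^2$.
\end{proof}

Let $\chi:R\to K(A)$ be the generic point of $A$. Extend it to
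$I=R\oplus\ZM e_1$ by $\chi(e_1)=0$, so that $\chi(\eta)=-1$. Embed $C$ in a plane
by the line bundle of degree $3$ and sum $\chi(h)$, and blow up the six points
$P(\chi(e_i))$. They are in general position, because $\chi$ vanishes on no root.
We obtain a pair $X_\chi$ over $K(A)$ with $\Pic X_\chi=I$, and $\chi(D)$ is the
sum of $D|_C$. Another choice of $\chi(e_1)$ gives an equivalent pair. Let
$a_1,\dots,a_5\in K(A)$ be the coefficients attached to $X_\chi$ by
Lemma~\ref{lem:normal}.

\begin{lemma}
We have $K(A)^W=K(a_1,\dots,a_5)$.
\end{lemma}

\begin{proof}
For $w\in W$, the classes $we_1,\dots,we_6$ are those of six disjoint lines, which
can be contracted to a plane \cite[Chapter~IV]{Ma}. This contraction shows that
$X_\chi$ is equivalent to $X_{\chi\circ w}$. So the $a_i$ are invariant.

Put $E=K(a_1,\dots,a_5)$. The normal form of $X_\chi$ is a smooth cubic surface
over $E$. Its lines are defined over a separable closure of $E$, and the Galois
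group of $E$ acts on $I$ through $W$ \cite{Co,Ma}. Translations do not change the
sum of a divisor of degree $0$, so $\chi|_R$ can be computed on the normal form.
It follows that $\chi|_R$ is separable algebraic over $E$, and that its conjugates
are of the form $\chi\circ w$ with $w\in W$. Hence $[K(A):E]\le|W|$, and the lemma
follows.
\end{proof}

Since $K(A)^W$ has transcendence degree $5$, it is rational.

\subsection{The case where $W=\SU_4(2)$}\label{sub:u4}
We use the hermitian form $\sum y_i\bar y_i$ on $\FM_4^4$. The group $W$ has order
$25920$. Its reflections are the $45$ unitary transvections, which are conjugate
and generate $W$.

Let $H\subset W$ be the group of monomial matrices, of order $648$. It contains
$18$ transvections. The other $27$ are the $H$-conjugates of the transvection $s$
along $(1,1,1,1)$, so $W=\langle H,s\rangle$. By Lemma~\ref{lem:fixed}, $H$ has a
fixed point, which we take as the origin. The affine reflection $s$ moves the
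origin. After rescaling the coordinates, we therefore have
\begin{equation}\label{eq:s}
s^*y_i=y_i+c,\qquad\text{where}\quad c=y_1+y_2+y_3+y_4+1.
\end{equation}

Write $\s_i=\s_i(y_1,\dots,y_4)$ and $a_i=\s_i(y_1^3,\dots,y_4^3)$, so that
$K(A)^H=K(a_1,a_2,a_3,\s_4)$. Put $r=a_1+1$ and $w=\s_4+r^2$, and define
\begin{align}
f_1&=a_2+w^2+rw,\nonumber\\
f_2&=a_3+ra_2+r\s_4+\s_4^2,\nonumber\\
f_3&=w^4+rw^3+(r^3+r^2)w^2+(r^3+r)w+r^3(r+1)^3\label{eq:f3}\\
&\qquad+f_1(rw+w+r^3+r)+f_2(w+r).\nonumber
\end{align}
These polynomials were found from Burkhardt's invariants of the complex reflection
group $G_{33}$ \cite{Bu}, by dividing suitable combinations by powers of $2$ and
reducing modulo $2$. The next lemma is checked directly in
Appendix~\ref{app:identities}.

\begin{lemma}\label{lem:identities}
The polynomials $f_1$, $f_2$, $f_3$ are $W$-invariant, and their restrictions to
the mirror $c=0$ are algebraically independent.
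\end{lemma}

Set $E=K(f_1,f_2,f_3)$. We have $K(A)^H=K(f_1,f_2,r,w)$. So $K(A)^H$ is the
function field of the plane sextic over $E$ defined by \eqref{eq:f3}, and its
genus $g$ is at most $10$.

Substitute $r=\xi t^{-2}$ and $w=\xi t^{-3}$, which is a birational change of
variables. After multiplication by $t^{12}$, the equation becomes
$$\xi^4(1+\xi+\xi^2)+t\,(\text{a polynomial in }\xi\text{ and }t)=0.$$
This curve has a smooth rational point with $t=0$ and $\xi\in\FM_4\setminus\FM_2$.
Hence $K(A)^H$ and its subfield $K(A)^W$ have a place of degree $1$ over $E$. It
remains to show that the genus $g'$ of $K(A)^W$ over $E$ is zero.

By Lemma~\ref{lem:identities}, the mirror $c=0$ defines a place $\mathfrak P$ of
$K(A)$ over $E$. Its decomposition group in $W$ has order $25920/45=576$, and its
inertia group is $\langle s\rangle$. The uniformizer $c$ is fixed by $s$. So the
ramification index of $\mathfrak P$ over $K(A)^W$ is $1$, and the residue field
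extension has degree $576$ and is not separable.

The decomposition group of $\mathfrak P$ in $H$ is $\SG_4$, and the inertia group
is trivial. Let $\mathfrak p$ be the place of $K(A)^H$ below $\mathfrak P$. Its
residue field extension over $K(A)^W$ has degree $576/24=24$ and is not separable.
So $\mathfrak p$ has degree at least $24$ and occurs in the different
$\mathfrak D$ of $K(A)^H/K(A)^W$. The Riemann--Hurwitz formula, which holds for
separable extensions over any field of constants \cite[\S3.6]{FJ}, gives
$$18\ \ge\ 2g-2\ =\ 40(2g'-2)+\deg\mathfrak D\ \ge\ 40(2g'-2)+24.$$
Therefore $g'=0$. So $K(A)^W$ is rational over $E$, hence over $K$.

\medskip
This proves Theorem~\ref{theo:affine}, and with it Theorem~\ref{theo:main}.
\hfill\qed

\appendix
\section{Three invariants in characteristic $2$}\label{app:identities}

We keep the notation of \S\ref{sub:u4} and prove Lemma~\ref{lem:identities}. The
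$f_i$ are $H$-invariant by construction, so only the action of $s$ has to be
considered. Put
$$x=\s_1=c+1,\qquad \kappa=xc,\qquad \e=\kappa+1,\qquad v=r+\s_2,\qquad
\lambda=xv+c\e.$$
Note that $c\e=x^3+1$. Modulo $2$, we have
$$a_1=x^3+x\s_2+\s_3,\qquad
a_2=x^2\s_4+\s_3^2+\s_2^3+x\s_2\s_3+\s_2\s_4,\qquad
a_3=x\s_4^2+\s_3^3+\s_2\s_3\s_4.$$
So $x,v,r,w$ generate the ring of symmetric polynomials, with
$$\s_2=r+v,\qquad \s_3=cr+\lambda,\qquad \s_4=w+r^2.$$
By \eqref{eq:s}, the reflection $s$ fixes $x$ and adds $\kappa$, $xc^2$ and
$c^3+c^2\s_2+c\s_3$ to $\s_2$, $\s_3$ and $\s_4$ respectively. Hence
$$s^*(x,v,r,w)=(x,\ v,\ r+cx,\ w+cv).$$
The following polynomials are therefore fixed by $s$:
$$R=r^2+\kappa r,\qquad S=w^2+cvw,\qquad T=xw+vr.$$
They satisfy
\begin{equation}\label{eq:relation}
T^2=x^2S+v^2R+\kappa vT.
\end{equation}

\smallskip\noindent\emph{First step: invariance of $f_1$ and $f_2$.}
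Set $b=v^3+\kappa\e v+c^2\e^2$ and $d=cv^2+\e v+c\e^2$. Substitution gives
\begin{align*}
a_2&=rw+(v+x^2)w+\e r^2+(v^2+xv+\kappa\e)r+b,\\
f_2&=cw^2+(xR+\lambda v)w+vr^3+(d+\kappa v)r^2+(c\lambda^2+b)r+\lambda^3.
\end{align*}
Since $\lambda+c^2=x(v+\kappa)$ and $c\lambda^2+b=\kappa d+v^2(v+\kappa)$, we get
\begin{equation}\label{eq:f12}
f_1=S+(v+x)T+\e R+b,\qquad f_2=RT+cS+v(v+\kappa)T+dR+\lambda^3.
\end{equation}
Both are fixed by $s$.

\smallskip\noindent\emph{Second step: invariance of $f_3$.}
Let $D=(s^*-1)/c$. This operator is linear over the invariants of $s$, and
$D(\phi^2)=cD(\phi)^2$. Put $T'=T+\kappa v$ and $h=\e v+x\e^2$. We have $Dr=x$,
$Dw=v$ and $D(rw)=T'$. Using $r^2=R+\kappa r$ and $w^2=S+cvw$, we find
\begin{align*}
D(w^4)&=c^3v^4, & D(r^3w^2)&=R(xS+cvT)+\kappa^2(xS+cvT'),\\
D(rw^3)&=ST+c^2v^2T', & D(r^3w+rw)&=RT+\e^2T',\\
D(r^2w^2)&=cT'^2, & D(r^3(r+1)^3)&=x(\e R^2+\e^2R+\kappa^2\e^3),\\
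D(w+r)&=v+x, & D(rw+w+r^3+r)&=T+xR+h.
\end{align*}
Insert these formulas and \eqref{eq:f12} in \eqref{eq:f3}. In $Df_3$, the terms in
$ST$, $RS$ and $R^2$ cancel in pairs, and the coefficient of $T^2$ is $v+1$. After
eliminating $T^2$ by \eqref{eq:relation}, the remaining coefficients are:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
RT & cv+1+x(v+x)+\e+v+x\\
S & x\kappa^2+h+c(v+x)+x^2(v+1)\\
R & x\e^2+\e h+xb+d(v+x)+v^2(v+1)\\
T & c^2v^2+c\kappa^2v+\e^2+(v+x)(h+v^2+\kappa v)+b+\kappa v(v+1)\\
1 & c^3v^4+c^2\kappa v^3+c\kappa^2\e v^2+\kappa\e^2v+x\kappa^2\e^3+bh+(v+x)\lambda^3
\end{array}$$
Collecting the powers of $v$ and using $c=x+1$, $\kappa=x^2+x$ and $\e=x^2+x+1$,
one sees that each of them is zero. So $Df_3=0$.

\smallskip\noindent\emph{Third step: restriction to the mirror.}
On the mirror we have $x=1$, and $v,r,w$ are algebraically independent. By
\eqref{eq:f12},
$$f_1=w^2+(v+1)(w+vr)+r^2+v^3,\qquad f_2=(r+v)^2(w+vr+v).$$
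Consider the set $f_1=f_2=0$ near the point $(v,r,w)=(1,0,1)$. The equation
$f_2=0$ gives $w=v(r+1)$. Then $f_1=(v+1)^2(r^2+v)$, so $v=1$. On the resulting
line, \eqref{eq:f3} gives $f_3=(r+1)^6$, which is not constant. So $(1,0,1)$ is an
isolated point of its fibre under $(f_1,f_2,f_3)$. This map is therefore dominant,
and Lemma~\ref{lem:identities} is proved.\hfill\qed

\end{document}
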